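# Self-similar scaling limits of Markov chains: absorption, reflection and entrance at the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin and Kortchemski proved that a large class of Markov chains on ℕ, started from a large state, rescale to self-similar Markov processes that avoid 0 or are absorbed there. We extend their invariance principle through the boundary. In the recurrent regime, an irreducible chain has a scaling limit if and only if the distribution function of its invariant measure is regularly varying with index below the time exponent. The limit is then the absorbed process or an explicitly identified recurrent extension. This holds under a logarithmic tail condition, which replaces their power moment condition and is optimal among tail bounds. We compute the limit from the transition probabilities, prove convergence to the process started from 0 when 0 is not hit, and show that every self-similar recurrent extension is a scaling limit.

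## 1. Setting and previous results

Let $X$ be a Markov chain on $\mathbb N=\{1,2,\dots\}$ with transition matrix $p$ and laws $P_i$. Let $(a_n)$ be positive and regularly varying with index $\gamma>0$. Put
$$Z_n(t)=\frac1nX_{\lfloor a_nt\rfloor},\qquad \Pi_i=a_i\sum_jp_{ij}\,\delta_{\ln(j/i)}.$$
Let $\Pi$ be a measure on $[-\infty,\infty)\setminus\{0\}$ with $\int(1\wedge y^2)\,\Pi(dy)<\infty$ and no atoms at $\pm1$. We assume throughout:

**(A1)** $\Pi_i\to\Pi$ vaguely on $[-\infty,\infty]\setminus\{0\}$.

**(A2)** $\int_{-1}^1y\,\Pi_i(dy)\to b$ and $\int_{-1}^1y^2\,\Pi_i(dy)\to\sigma^2+\int_{-1}^1y^2\,\Pi(dy)$.

These are the assumptions of [BK], except that we allow a killing rate $\mathsf k=\Pi(\{-\infty\})$.

Let $\xi$ be the Lévy process with triplet $(b,\sigma^2,\Pi)$, sent to $-\infty$ at rate $\mathsf k$. Write $\mathcal A$ for its generator, and $\Psi(q)=\ln Ee^{q\xi_1}$ for $q>0$. The notation $\xi\to-\infty$ includes the killed case. We call $\xi$ *non-lattice* if it does not live on any set $h\mathbb Z\cup\{-\infty\}$.

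The Lamperti transform $Y$, started from $x$, is given by
$$Y\Big(x^\gamma\int_0^te^{\gamma\xi_u}du\Big)=xe^{\xi_t}.$$
If $\xi\to-\infty$, it is absorbed at 0 at time $\zeta=x^\gamma I$, where $I=\int_0^\infty e^{\gamma\xi_u}du$. Convergence of processes, written $\Rightarrow$, is in law for the Skorokhod $J_1$ topology.

### Known invariance principles

Extending Haas and Miermont [HM], Bertoin and Kortchemski [BK] proved the following for $\mathsf k=0$ and $X_0=n$.

1. If $\xi\not\to-\infty$, then $Z_n\Rightarrow Y$ (their Theorem 1).
2. If $\xi\to-\infty$, the chain stopped on a finite set converges to $Y$, jointly with its absorption time (Theorems 2 and 3(i)), provided that

   **(A3)** $\ \limsup_i\int_1^\infty e^{\beta y}\,\Pi_i(dy)<\infty$ for some $\beta>0$.
3. The unstopped chain converges to $Y$ if moreover $\beta>\gamma$, $\Psi(\beta)<0$ and $E_iX_1^\beta<\infty$ for all $i$ (Theorem 4). These conditions force finite mean return times.

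They left open the role of the moment conditions, reflection at 0, and entrance from 0 (Questions 6.1–6.6). Bertoin, Curien and Riera [BCR, Theorem 7.5] gave an extension with killing, in the setting of self-similar Markov trees.

Limits that leave 0 are known for particular classes:

- Bessel limits for chains with asymptotically zero drift [La] (see also [DKW]);
- random walks conditioned to stay positive [CC];
- locally perturbed random walks [IPP, P];
- jumping-in extensions of diffusions and of spectrally negative self-similar processes [Y1, Y2].

The general theorems of [LS, Y2] take convergence of excursions as a hypothesis. To my knowledge, no reflection or entrance theorem was known for the general class (A1)–(A2).

### Known facts about the limits

**Recurrent extensions** ([R, Lemma 1, Theorems 1–2 and equation (2)]; see also [F]). Let $\xi\to-\infty$. A self-similar recurrent extension is a self-similar strong Markov process that behaves like $Y$ until $\zeta$, and for which 0 is regular, recurrent and not absorbing. These extensions are indexed by the $\kappa\in(0,\gamma)$ with $\Psi(\kappa)\le0$.

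The extension $Y^\kappa$ is the one whose excursion measure has occupation measure proportional to $x^{\gamma-\kappa-1}dx$. It leaves 0 continuously if $\Psi(\kappa)=0$, and by jumps if $\Psi(\kappa)<0$. We also write $Y^\gamma=Y$ for the absorbed process.

**Entrance from 0** ([CKPR, Theorem 4 and the remark following it]). Suppose $\xi$ is non-lattice, $E\xi_1\in[0,\infty)$ and $\int_1^\infty y^2\,\Pi(dy)<\infty$. Then the law of $Y$ started from $x$ converges weakly as $x\downarrow0$. In this case the limit defines $Y$ started from 0.

## 2. Results

We say that $X$ **scales to** a process $\widetilde Y$ if, whenever $i_n/n\to x\in[0,\infty)$, the process $Z_n$ under $P_{i_n}$ converges to $\widetilde Y$ started from $x$. Fixed starting states are included.

The following logarithmic condition is weaker than (A3).

**(L)** For some $K$, the function $H(y)=\sup_{i>K}\Pi_i((y,\infty))$ satisfies $\int_1^\infty H(y)\,dy<\infty$.

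**Theorem 1 (absorption).** *Assume $\xi\to-\infty$ and (L). Then some finite set is accessible from every state. Let $F$ be any such set and $T_F$ its hitting time.*

*(i) $T_F<\infty$ almost surely. If $i_n/n\to x\in[0,\infty)$, then under $P_{i_n}$,*
$$\big(Z_n(\cdot\wedge T_F/a_n),\,T_F/a_n\big)\Rightarrow(Y,\zeta),\qquad Y_0=x.$$

*(ii) If the return time to $F$ has finite mean from every state of $F$, then $X$ scales to $Y$.*

*(iii) Condition (L) is optimal in the following sense. Let $H_0>0$ be any non-increasing, non-integrable function on $[1,\infty)$. There is an irreducible positive recurrent chain satisfying (A1) and (A2) with $\xi_t=-t$, and $\Pi_i((y,\infty))\le H_0(y)$ for $i\ge2$, $y\ge1$, for which neither the stopped nor the unstopped chain converges to $Y$ under $P_n$.*

Parts (i) and (ii) contain Theorems 2, 3(i) and 4 of [BK]. Part (iii) answers their Questions 6.1 and 6.2 in the negative.

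Under the assumptions of Theorem 1, an irreducible chain is recurrent. Let $\pi$ be its invariant measure with $\pi(1)=1$, let $T^+$ be the return time to 1, and put
$$V(x)=\sum_{j\le x}\pi(j).$$

**Theorem 2 (main theorem).** *Assume $\xi\to-\infty$, (L), and that $X$ is irreducible. The following are equivalent.*

*(a) $Z_n$ converges in law under $P_{i_n}$, for some sequence such that $i_n/n$ has a finite limit.*

*(b) $V$ is regularly varying with some index $\rho\in[0,\gamma)$.*

*In that case $X$ scales to $Y^{\gamma-\rho}$. If $\rho>0$, then also*
$$P_1(T^+>a_n)\sim\frac\rho\gamma\,E[I^{-\rho/\gamma}]\,\frac{V(n)}{a_n}.$$

The next theorem computes the index, with no rate of convergence assumed in (A1) or (A2). Under (A3), the set $B=\{i:E_iX_1^\beta=\infty\}$ is finite. Put
$$\theta=\sup\{q>0:\Psi(q)<0\},\qquad J(x)=\sum_{i\in B}\pi(i)P_i(X_1>x).$$

**Theorem 3 (reflection).** *Assume $\xi\to-\infty$, (A3), and that $X$ is irreducible.*

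*(i) Suppose that $J$ is regularly varying with index $-\alpha<0$, or that $B=\emptyset$, in which case put $\alpha=\infty$. Let*
$$\kappa=\min(\alpha,\theta,\gamma).$$
*Assume $\kappa<\beta$, and assume $\xi$ is non-lattice if $\kappa=\theta$. Then $X$ scales to $Y^\kappa$.*

*(ii) Conversely, if $X$ scales to $Y^\kappa$ with $\kappa<\min(\beta,\theta,\gamma)$, then $J$ is regularly varying with index $-\kappa$.*

The hypothesis on $J$ holds if each of the finitely many tails $P_i(X_1>x)$, $i\in B$, is regularly varying with negative index. So it can be checked without knowing $\pi$. Theorems 2 and 3 answer Question 6.4 of [BK] for irreducible chains with $\xi\to-\infty$ and (L).

**Theorem 4 (entrance).** *Assume that $\xi$ is non-lattice and $\xi\not\to-\infty$. Assume (A3) with $B=\emptyset$, and that $X$ has no finite closed set. Then $X$ scales to $Y$, including from $x=0$.*

**Theorem 5 (all extensions occur).** *Every self-similar recurrent extension $Y^\kappa$ is the scaling limit of an irreducible chain satisfying (A1)–(A3).*

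Theorem 4 gives the sufficient conditions requested in Question 6.5. Theorems 2, 3 and 5 answer Question 6.6. We do not treat the case where $\xi\to-\infty$ and $E\xi_1^+=\infty$, and we do not claim that the conditions of Theorem 4 are necessary.

**Sources of the methods.** The auxiliary chain $W$ below, the power Lyapunov functions and the excursion count for Theorem 1(ii) come from [BK]. Decomposing a resolvent at a point is classical in excursion theory. Studying an invariant measure through its rescaled limit points and a convolution equation follows an idea used for affine recursions in [BBE].

## 3. Preliminaries

The letters $c,C$ denote positive constants. Put $a_0=0$ and $a_x=a_{\lfloor x\rfloor}$. We use standard facts on regular variation from [BGT], in particular Potter's bound
$$a_j/a_i\le C\max\{(j/i)^{\gamma/2},(j/i)^{2\gamma}\}.\tag{1}$$

Let $\widehat Z_n(t)=X_{N(a_nt)}/n$, where $N$ is an independent unit Poisson process. By the law of large numbers, $Z_n$ and $\widehat Z_n$ have the same limits, also jointly with rescaled hitting times.

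Let $W$ be the continuous-time chain with generator
$$Qg(i)=a_i\big(pg(i)-g(i)\big),$$
and let $\tau_F$ be its hitting time of $F$. Then $\widehat Z_n$ is $W/n$, time-changed by the inverse of $\int_0^ta_{W_u}/a_n\,du$.

**Lemma 6.** *(a) Let $g$ be smooth with $g'$ compactly supported. Then $\mathcal A_ig(y):=\int(g(y+z)-g(y))\,\Pi_i(dz)$ is bounded uniformly in $i,y$, and $\mathcal A_ig\to\mathcal Ag$ locally uniformly.*

*(b) Under $P_i$, the probability of leaving $(i/2,2i)$ by time $t$ is at most $Ct$ for $W$, and at most $Ct/a_i$ for $X$ and for $X_{N(\cdot)}$.*

*(c) There is a stopping time $\tau_*$ such that, under $P_n$, $(n^{-1}W_t\mathbf 1_{t<\tau_*})_{t\ge0}\Rightarrow e^\xi$, and $n^{-1}W_{\tau_*}\mathbf 1_{\tau_*\le t}\to0$ in probability for each $t$.*

*(d) If $\Psi(q)>0$ for some $0<q<s$, there are $t_0>0$, $D>1$ and $M$ such that $P_i(W_{t_0}>Di)\ge D^{-s}$ for all $i\ge M$.*

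*Proof.* (a) This follows from Taylor's formula, (A1) and (A2).

(b) Take a smooth $g$ supported in $(-\ln2,\ln2)$, with $0\le g\le1$ and $g(0)=1$. Apply Dynkin's formula to $g(\ln(\cdot/i))$ up to the exit time, using (a) and (1).

(c) For $\mathsf k=0$, take $\tau_*=\infty$. Proposition 3.1 of [BK] states that $\ln(W/n)\Rightarrow\xi$. In particular, explosion before a fixed time has vanishing probability.

For $\mathsf k>0$, choose $u_i\to\infty$ so slowly that $\Pi_i((-\infty,-u_i))\to\mathsf k$. Replacing these jumps by holding gives a chain that satisfies (A1) and (A2) without killing. Let $\tau_*$ be the time of the first such jump. Before $\tau_*$ the two chains agree. The rate of $\tau_*$ along the modified path tends to $\mathsf k$ in probability, uniformly on compact time intervals. Since $u_i\to\infty$, both claims follow.

(d) If $P(\xi_t>y)\le e^{-sy}$ for all $t,y>0$, then $Ee^{q\xi_t}$ is bounded in $t$, which contradicts $\Psi(q)>0$. So $P(\xi_{t_0}>\ln D)>D^{-s}$ for some $t_0>0$ and $D>1$. Now apply (c). ∎

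We will twice use the following consequence of the strong Markov property.

**Restart bound.** Suppose that from every state of a set $\Lambda$, the time spent in $\Lambda$ before a given hitting time is at most $t$ with probability at least $r$. Then from any state its mean is at most $t/r$.

## 4. Proof of Theorem 1

**Lemma 7.** *Assume $\xi\to-\infty$ and (L). Some finite set is accessible from every state. There is $\eta>0$ such that, for any such set $F$, the laws of*
$$S=0\vee\sup_{t<\tau_F}\big(\ln(W_t/W_0)+\eta t\big)$$
*under $P_i$, $i\in\mathbb N$, are tight. Moreover,*
$$\sup_{i,k}E_i\int_0^{\tau_F}\mathbf 1_{k\le W_t<2k}\,dt<\infty.\tag{2}$$

*Proof.* Condition (L) gives $\int_1^\infty y\,\Pi(dy)<\infty$, so $E\xi_1\in[-\infty,0)$. Fix $\eta>0$ with $E\xi_1<-3\eta$. Put $\phi_u(y)=(-u)\vee(y\wedge u)$. By (A1) and (A2),
$$\lim_{u\to\infty}\lim_{i\to\infty}\Pi_i(\phi_u)=E\xi_1.$$
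Choose $u>1$ and $M\ge K$ such that $\int_u^\infty H<\eta$ and $\Pi_i(\phi_u)\le-3\eta$ for $i>M$.

Each jump $y$ of $\ln W$ is at most $\phi_u(y)+(y-u)^+$. Hence, before $\tau=\tau_{[1,M]}$ and before explosion,
$$\ln(W_t/W_0)+\eta t\le(\mathcal M_t-\eta t)+(U_t-\eta t).$$
Here $\mathcal M$ is the compensated sum of the $\phi_u(y)$, a martingale with $E\mathcal M_t^2\le Ct$, and $U$ is the sum of the $(y-u)^+$.

Doob's inequality on dyadic time intervals shows that $\sup_t(\mathcal M_t-\eta t)$ is tight, uniformly in the starting state. To handle $U$, generate the jumps of $W$ from one Poisson measure, using the inverses of the tails of the $\Pi_i$. Then $U$ is dominated by a compound Poisson process with Lévy tail $H(u+\cdot)$. Its mean is less than $\eta$, so $\sup_t(U_t-\eta t)$ is also uniformly tight.

Thus there is no explosion before $\tau$, and the tightness claim holds for $[1,M]$. Since $W\ge1$, it also follows that $\tau<\infty$.

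The chain therefore returns to $[1,M]$ infinitely often, so it hits any set $F$ accessible from every state. If $W_0>M$ and $\tau\le t<\tau_F$, then
$$\ln(W_t/W_0)+\eta t\le\big[\ln(W_{\tau-}/W_0)+\eta\tau\big]+\big[\ln W_t+\eta(t-\tau)\big].$$
The first bracket has just been bounded. The supremum of the second is finite, and its conditional law depends only on $W_\tau\le M$. This proves tightness for $F$.

Choose $z$ with $P_j(S\le z)\ge1/2$ for all $j$. From $j\in[k,2k)$, on $\{S\le z\}$, we have $W_t<k$ for $(z+\ln2)/\eta\le t<\tau_F$. The restart bound gives (2). ∎

**Proof of (i).** Lemma 7 gives $T_F<\infty$. By (1),
$$\sup_{t<\tau_F}W_t\le W_0e^S,\qquad\int_0^{\tau_F}a_{W_t}\,dt\le Ca_{W_0}e^{2\gamma S}.$$
This settles $x=0$. By regular variation, the case $x>0$ reduces to $i_n=n$.

Put $w_n(t)=n^{-1}W_t\mathbf 1_{t<\tau_F}$ and $A_n(t)=\int_0^ta_{nw_n(u)}/a_n\,du$. The rescaled hitting time is $A_n(\infty)$. Lemma 6(c), together with Lemma 7 applied at $\tau_*$, gives $w_n\Rightarrow w=e^\xi$. Also $w_n(t)\le e^{S_n-\eta t}$ with $(S_n)$ tight.

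Passing to subsequences and using Skorokhod's representation, assume that almost surely $w_n\to w$ and $(S_n)$ is bounded. By (1) and dominated convergence, $A_n\to A:=\int_0^\cdot w^\gamma$ uniformly on $[0,\infty]$. In particular $A_n(\infty)\to I$.

Take time changes $\phi_n\to\mathrm{id}$ with $w_n\circ\phi_n\to w$ locally uniformly. The exponential bound makes the latter convergence uniform. Let $t_1$ be the killing time of $\xi$ if it is finite, and an arbitrarily large number otherwise.

Since $\inf_{[0,t_1)}w>0$, the map $A_n\circ\phi_n\circ A^{-1}$ is continuous and strictly increasing on $[0,A(t_1)]$ for large $n$. It tends uniformly to the identity. Composed with it, the stopped path of $\widehat Z_n$ tends uniformly to $Y$ on this interval. Afterwards both paths are at most $\sup_{t\ge t_1}w(t)+o(1)$, and this supremum is zero or arbitrarily small. This proves (i).

**Proof of (ii).** Fix $\varepsilon>0$. By Lemma 6(b) and (1), there is $\delta>0$ with $P_j(T_F>\delta a_n)\ge1/2$ for all $j>\varepsilon n$ and large $n$. For $i\in F$, with $T_F^+$ the return time,
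$$a_nP_i\Big(\max_{k<T_F^+}X_k>\varepsilon n\Big)\le2a_nP_i(T_F^+>\delta a_n)\to0.$$
At most $a_nt+1$ excursions from $F$ start by time $a_nt$. So the stopped and unstopped rescaled paths differ by $o(1)$ in probability, uniformly on $[0,t]$.

**Proof of (iii).** Take $a_n=n$ and $N_0=1$. As $\int^\infty H_0=\infty$, we can choose integers $N_k>3N_{k-1}$ such that
$$s_k:=\sum_{N_{k-1}<i\le N_k/3}\frac{H_0(\ln(N_k/i))}{i}\ge k.$$
For $i$ in the $k$-th range of summation, put
$$p_{i,N_k}=\frac{H_0(\ln(N_k/i))}{2s_ki}.$$
From every $i\ge2$, all remaining probability goes to $i-1$. From 1, jump to $N_k$, $k\ge1$, with probability proportional to $e^{-N_k}$.

The chain is irreducible. Since $ip_{i,N_k}\le H_0(1)/(2k)$ in the $k$-th range, (A1) and (A2) hold with $\xi_t=-t$. The tail bound follows from the monotonicity of $H_0$.

The upward jump probabilities in each range sum to $1/2$. So a descent from $N_k$ reaches $N_{k-1}$ without restarting with probability between $1/2$ and $e^{-1/2}$. The lower bound gives $E_{N_k}T_{\{1\}}\le2\sum_{l\le k}N_l\le3N_k$, hence positive recurrence.

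By the upper bound, with probability at least $1-e^{-1/2}$ the chain started at $N_k$ makes a jump of size at least $2N_k/3$ within $N_k$ steps, before reaching $N_{k-1}$. This excludes convergence to the continuous path $Y_t=(1-t)^+$. ∎

## 5. Proof of Theorem 2

Let $\zeta_n$ be the hitting time of $1/n$ by $\widehat Z_n$. For $x\in\mathbb N/n$ and $\lambda>0$, define
$$R_n^\lambda f(x)=E_{nx}\int_0^\infty e^{-\lambda t}f(\widehat Z_n(t))\,dt,\qquad G_n^\lambda f(x)=E_{nx}\int_0^{\zeta_n}e^{-\lambda t}f(\widehat Z_n(t))\,dt,$$
and $h_n^\lambda(x)=E_{nx}e^{-\lambda\zeta_n}$. We also use $G_n^0$. Let $G^\lambda$ and $h^\lambda$ be the corresponding objects for $Y$.

Put $\mu_n^\lambda=\lambda R_n^\lambda(1/n,\cdot)$, a probability measure, and write $\mu_n=\mu_n^1$. The strong Markov property gives
$$R_n^\lambda f=G_n^\lambda f+\lambda^{-1}h_n^\lambda\,\mu_n^\lambda(f).\tag{3}$$

Theorem 1(i) holds along every convergent sequence of starting points. Hence, for bounded continuous $f$,
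$$G_n^\lambda f\to G^\lambda f,\qquad h_n^\lambda\to h^\lambda\tag{4}$$
locally uniformly on $[0,\infty)$, and the limits are continuous.

For $f\in C_c([0,\infty))$, summing (2) over dyadic blocks and using (1) gives $\sup_n\|G_n^0|f|\|_\infty<\infty$. By the Markov property, the second moment of $\int_0^{\zeta_n}f(\widehat Z_n)\,dt$ is at most $2\|G_n^0|f|\|_\infty^2$. So for these $f$ we also have $G_n^0f\to G^0f$ locally uniformly. The limit is bounded, continuous and zero at 0.

**Two identities.** Let $\pi_n=\sum_j\pi(j)\delta_{j/n}$ and $c_n=\pi_n(h_n^1)$. Integrating (3) against the invariant measure $\pi_n$ gives
$$\pi_n=\pi_nG_n^1+c_n\mu_n.\tag{5}$$
At the point $1/n$ this reads $1=c_n\mu_n(\{1/n\})$, so $0<c_n<\infty$.

Now iterate (5). We have $\sum_{k\ge1}(G_n^1)^k=G_n^0$. The remainder $\pi_n(G_n^1)^k(\{j/n\})$ equals $\pi(j)$ times the probability that the time-reversed process, started at $j/n$, avoids $1/n$ up to an independent Gamma$(k)$ time. By recurrence, this tends to 0 as $k\to\infty$. Therefore
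$$\pi_n=c_n(\mu_n+\mu_nG_n^0).\tag{6}$$

We show that (a) and (b) are each equivalent to:

**(c)** $\mu_n$ converges weakly to a probability measure $\mu$ on $[0,\infty)$.

**(a) implies (c).** Under (a), the probability measures $R_n^1(i_n/n,\cdot)$ converge weakly. Since $h^1>0$, (3) and (4) give (c).

**(c) implies that $X$ scales to a self-similar extension of $Y$, and hence (a).** Let $n'=\lfloor n\lambda^{-1/\gamma}\rfloor$. The exponential laws with means $a_{n'}$ and $a_n/\lambda$ have total variation distance tending to 0. So $\mu_n^\lambda$ converges weakly to the image $\mu^\lambda$ of $\mu$ under $x\mapsto\lambda^{-1/\gamma}x$. For $f\in C_0([0,\infty))$, it follows that
$$R_n^\lambda f\to R^\lambda f:=G^\lambda f+\lambda^{-1}h^\lambda\mu^\lambda(f)\tag{7}$$
locally uniformly. By Lemma 6(b),
$$|\lambda R_n^\lambda f(x)|\le\sup_{y\ge x/2}|f(y)|+C\|f\|_\infty\frac{a_n}{\lambda a_{nx}}.$$
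So the convergence in (7) is uniform, and $R^\lambda f\in C_0$.

The resolvent equation passes to the limit, and $\lambda R^\lambda$ is a Markov kernel. As $\lambda\to\infty$, $\lambda R^\lambda f\to f$ pointwise. At $x>0$ this follows from right-continuity of $Y$, and at 0 from $\mu^\lambda\to\delta_0$. The common range of the $R^\lambda$ is thus weakly dense in $C_0$, hence dense. By the Hille–Yosida theorem, $(R^\lambda)$ is the resolvent of a conservative Feller process $\widetilde Y$. Call its generator $\mathcal L$.

We use the following approximation theorem [EK, Theorems 1.6.5 and 4.2.12]. Suppose each $g$ in the domain of $\mathcal L$ is a uniform limit of bounded functions $g_n$ on $\mathbb N/n$ with $a_n(p-\mathrm{Id})g_n\to\mathcal Lg$ uniformly. Then $Z_n\Rightarrow\widetilde Y$ whenever the starting points converge.

For $g=R^1f$, take $g_n=R_n^1f$. Then $a_n(p-\mathrm{Id})g_n=g_n-f\to g-f=\mathcal Lg$ uniformly. So $X$ scales to $\widetilde Y$.

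Formula (7) shows that $\widetilde Y$ is self-similar. By Theorem 1(i), it behaves like $Y$ until it hits 0.

**(c) implies (b), and identification of the limit.** By (6), $\pi_n/c_n$ converges vaguely on $[0,\infty)$ to the nonzero Radon measure $\widetilde m=\mu+\mu G^0$. So $V(nx)/c_n\to\widetilde m([0,x])$ at continuity points $x>0$. Since $V$ is monotone, the characterisation theorem for regular variation shows that $V$ is regularly varying with some index $\rho\ge0$, and that $\widetilde m([0,x])=Cx^\rho$.

By scaling and dominated convergence,
$$x^{-\gamma}\widetilde m([0,x])\le x^{-\gamma}+\int G^0\mathbf 1_{[0,1]}(z/x)\,\mu(dz)\to0\qquad(x\to\infty).$$
Hence $\rho<\gamma$.

If $\rho=0$, then $\mu=\delta_0$ and $\widetilde Y=Y$.

If $\rho>0$, then $\mu(\{0\})=0$, so $\widetilde Y$ spends no time at 0. Its return time from 0 to 0 is finite and has a scale-invariant law, so it is zero. Thus $\widetilde Y$ is a self-similar recurrent extension. Normalise its excursion measure by $\mathbf n(1-e^{-\zeta})=1$. Then $\mu(f)=\mathbf n\int_0^\zeta e^{-t}f(\widetilde Y_t)\,dt$, and the Markov property gives $\widetilde m(f)=\mathbf n\int_0^\zeta f(\widetilde Y_t)\,dt$. This occupation measure is proportional to $x^{\rho-1}dx$, so $\widetilde Y=Y^{\gamma-\rho}$.

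**(b) implies (c).** The measures $m_n=\pi_n/V(n)$ converge vaguely on $[0,\infty)$ to the measure $m$ with $m([0,x])=x^\rho$ for $x>0$. Since $\rho<\gamma$, Potter's bounds on dyadic blocks give
$$\lim_{D\to\infty}\limsup_n\int_{(D,\infty)}\frac{a_n}{a_{nx}}\,m_n(dx)=0.\tag{8}$$

Let $f\in C_c([0,\infty))$. By Lemma 6(b), both $h_n^1(x)$ and $|G_n^1f(x)|$ are at most $Ca_n/a_{nx}$ for large $x$. So (4), (5) and (8) give
$$\frac{c_n}{V(n)}\to m(h^1)\in(0,\infty),\qquad\mu_n(f)\to\frac{m(f)-m(G^1f)}{m(h^1)}.$$

It remains to prove tightness. Let $f_n(x)=\mathbf 1_{x>D}\,a_n/a_{nx}$, with $D\ge1$. Then $G_n^0f_n(x)$ is the mean time that $W$ spends above $Dn$ before hitting 1. By Lemma 6(b), for $x>2D$ this is at least a constant $c$ independent of $D$ and $n$. So (6) gives
$$c\,\mu_n((2D,\infty))\le\pi_n(f_n)/c_n,$$
and tightness follows from (8).

**The return time.** With $z_n=a_n/(1+a_n)$, the renewal equation gives $\mu_n(\{1/n\})=(1-z_n)/(1-E_1z_n^{T^+})$. Thus
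$$1-E_1z_n^{T^+}=\frac{c_n}{1+a_n}\sim m(h^1)\frac{V(n)}{a_n}.$$
For $\rho>0$,
$$m(h^1)=\int_0^\infty\rho x^{\rho-1}Ee^{-x^\gamma I}\,dx=\Gamma(1+\rho/\gamma)\,E[I^{-\rho/\gamma}].$$
Karamata's Tauberian theorem gives $1-E_1z_n^{T^+}\sim\Gamma(\rho/\gamma)P_1(T^+>a_n)$, which completes the proof. ∎

## 6. Proof of Theorem 3

Condition (A3) implies (L), $\Psi(\beta)<\infty$ and $\theta>0$. By convexity, $\Psi<0$ on $(0,\theta)$. If $\theta<\beta$, then $\Psi(\theta)=0$ and $\Psi>0$ beyond $\theta$. We also have
$$\sup_{j\notin B}\Pi_j((y,\infty))\le Ce^{-\beta y}\quad(y\ge1),\qquad\Psi_j(q):=\int(e^{qy}-1)\,\Pi_j(dy)\to\Psi(q)\quad(0<q<\beta).\tag{9}$$

The recurrent chain $W$ has invariant measure $\nu(j)=\pi(j)/a_j$. Put $\bar\nu(x)=\nu((x,\infty))$.

**Step 1: a balance inequality.** If $g\ge0$ and $pg<\infty$ everywhere, then
$$\nu\big((Qg)^-\big)\le\nu\big((Qg)^+\big).\tag{10}$$
To see this, assume the right side is finite. Then
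$$E_1g(X_{k\wedge T^+})-g(1)=E_1\sum_{l<k\wedge T^+}(pg-g)(X_l).$$
By Fatou's lemma, the left side has non-negative lower limit. Since $\pi$ is the occupation measure of an excursion from 1, (10) follows.

Apply (10) to $g(j)=j^q$ with $0<q<\min(\alpha,\theta,\beta)$. By (9), $Qg\le-cg$ outside a finite set, so $\sum_j\nu(j)j^q<\infty$. If $\min(\alpha,\theta)>\gamma$, we may take $q>\gamma$. Then $\pi$ is finite and Theorem 2 proves (i).

From now on, therefore, $\kappa=\min(\alpha,\theta)\le\gamma$, and $\nu$ is finite.

Let $\chi$ be smooth and non-decreasing, equal to 0 on $(-\infty,-1]$ and to 1 on $[0,\infty)$. For $g(j)=\chi(\ln(j/x))$, the function $Qg$ is bounded uniformly in $x$, and is non-negative on $[1,x/e]$. Applying (10) to $1-g$ gives, for large $x$,
$$J(x)\le\nu\big((Qg)^+\big)\le\nu\big((Qg)^-\big)\le C\bar\nu(x/e).\tag{11}$$

**Step 2: compactness.** Fix $0<q<\kappa<s<\beta$, with $s<\max(\alpha,\theta)$ if $\alpha\ne\theta$. Put $\omega(y)=\min(e^{qy},e^{sy})$ and
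$$r_n=\begin{cases}J(n),&\alpha<\theta,\\ \bar\nu(n),&\alpha\ge\theta,\end{cases}\qquad\nu_n=\frac1{r_n}\sum_j\nu(j)\,\delta_{\ln(j/n)}.$$
We claim that
$$\nu_n(\omega)=O(1),\qquad J(n)=O(r_n).\tag{12}$$

Let $g_n(j)=\omega(\ln(j/n))$, with $n$ large. Since $g_n$ is a minimum of two powers, for $j\notin B$ we have
$$Qg_n(j)\le\Psi_j(s)g_n(j)\quad(j\le n),\qquad Qg_n(j)\le\Psi_j(q)g_n(j)\le-cg_n(j)\quad(j>n).$$
Since $q<\alpha$ and $\alpha\ne s$, Karamata's theorem gives
$$\sum_{j\in B}\pi(j)\,pg_n(j)=\int_0^\infty J(nx)\,d\big(x^q\wedge x^s\big)=O\big(J(n)+n^{-s}\big).$$

If $\alpha<\theta$, then $\Psi_j(s)\le-c$ outside a fixed finite set. So (10) gives $\nu(g_n)=O(J(n)+n^{-s})=O(J(n))$, which proves (12).

If $\alpha\ge\theta$, then (10) gives
$$\nu(g_n)\le C\Big(\sum_{j\le n}\nu(j)(j/n)^s+J(n)+n^{-s}\Big).\tag{13}$$
Fix $s'\in(\theta,s)$. Lemma 6(d) and the invariance of $\nu$ give $\bar\nu(Dx)\ge D^{-s'}\bar\nu(x)$ for some $D>1$ and all large $x$. By iteration,
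$$\bar\nu(x)\le C(y/x)^{s'}\bar\nu(y)\qquad(1/2\le x\le y).\tag{14}$$
Dyadic summation and (11) now show that each term on the right of (13) is $O(\bar\nu(n))$. This proves (12).

If $\alpha>\theta$, then (14) also gives $J(n)=O(n^{-s})=o(r_n)$.

**Step 3: the limit equation.** By (12), every subsequence has a further subsequence along which $\nu_n\to\nu_\infty$ vaguely on $\mathbb R$ and $J(n)/r_n\to j_\infty<\infty$. Moreover $\nu_\infty(\omega)<\infty$. Put $\ell(dy)=\kappa e^{-\kappa y}dy$.

For $g\in C_c^\infty(\mathbb R)$ and large $n$, the invariance of $\pi$ gives
$$\frac1{r_n}\sum_{j\notin B}\nu(j)\,\mathcal A_jg(\ln(j/n))+\frac1{r_n}\sum_{j\in B}\pi(j)\,E_jg(\ln(X_1/n))=0.\tag{15}$$
By Lemma 6(a) and (9), $|\mathcal A_jg(y)|\le C\min(1,e^{\beta y})$ for $j\notin B$. This bound is $o(\omega(y))$ as $|y|\to\infty$. So the first term in (15) tends to $\nu_\infty(\mathcal Ag)$.

The second term tends to $j_\infty\ell(g)$, by regular variation of $J$ and because $j_\infty>0$ forces $\alpha=\kappa$. Hence
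$$\nu_\infty(\mathcal Ag)=-j_\infty\ell(g).$$

Let $\mathcal P_t$ be the semigroup of $\xi$ on $\mathbb R$, which is sub-Markov if there is killing. Since $\omega(y+z)\le\omega(y)(e^{qz}+e^{sz})$,
$$\mathcal P_t\omega\le\big(e^{t\Psi(q)}+e^{t\Psi(s)}\big)\,\omega.\tag{16}$$
Apply the limit equation to the translates $g(\cdot+\xi_u)$, take expectations, and integrate over $u\le t$. The bound (16) justifies Fubini's theorem, and Dynkin's formula gives
$$\nu_\infty(g)=\nu_\infty(\mathcal P_tg)+j_\infty\,\ell(g)\int_0^te^{u\Psi(\kappa)}du.\tag{17}$$

**Step 4: solving the equation.** If $\alpha<\theta$, then $j_\infty=1$, and $\nu_\infty(\mathcal P_tg)\to0$ as $t\to\infty$ by (16). So $\nu_\infty=\ell/|\Psi(\kappa)|$.

If $\alpha\ge\theta$, then $\Psi(\kappa)=0$. Taking $g\ge0$ and $t\to\infty$ in (17) forces $j_\infty=0$. So $\nu_\infty*\varsigma=\nu_\infty$, where $\varsigma$ is the restriction to $\mathbb R$ of the law of $\xi$ at an independent standard exponential time.

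Deny's theorem [D] states the following. If the support of $\varsigma$ generates a dense subgroup of $\mathbb R$, then every non-negative Radon solution of this convolution equation is a mixture of the measures $e^{-uy}dy$ with $\int e^{uy}\varsigma(dy)=1$.

The theorem applies because $\xi$ is non-lattice. Since $\nu_\infty(\omega)<\infty$, only $u>0$ can occur, and then $u=\theta$. So $\nu_\infty$ is a multiple of $\ell$. We have $\nu_n((0,\infty))=1$, and (12) prevents mass from escaping to $+\infty$. Hence $\nu_\infty=\ell$.

In both cases the limit does not depend on the subsequence. With (12), this shows that $\bar\nu$ is regularly varying with index $-\kappa$.

**Step 5: proof of (i).** Put $v_n=a_n\bar\nu(n)$. For $0<y<x$,
$$\frac{V(nx)-V(ny)}{v_n}\to\kappa\int_y^xz^{\gamma-\kappa-1}dz.$$
If $\kappa=\gamma$, letting $y\downarrow0$ shows that $v_n=o(V(n))$, so $V$ is slowly varying.

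If $\kappa<\gamma$, dyadic summation gives $V(n)=O(v_n)$. Letting $y\downarrow0$ then gives $V(n)\sim\kappa v_n/(\gamma-\kappa)$.

In both cases $V$ is regularly varying with index $\gamma-\kappa$, and Theorem 2 applies.

**Proof of (ii).** By Theorem 2, $V$ is regularly varying with index $\gamma-\kappa$. Define $\nu_n$ using $r_n=V(n)/a_n$. Then $\nu_n\to\nu_\infty=(\gamma-\kappa)e^{-\kappa y}dy$ vaguely. Potter's bounds give $\nu_n(\omega)=O(1)$ for $0<q<\kappa<s<\beta$.

Neither (11) nor (15) used regular variation of $J$. As in Step 3, the first term of (15) tends to $\nu_\infty(\mathcal Ag)=\Psi(\kappa)\nu_\infty(g)$. So the second tends to $|\Psi(\kappa)|\nu_\infty(g)$. By (11), $J(Dn)/r_n\le CD^{-q}$ for large $D$ and $n$. Therefore
$$J(n)\sim|\Psi(\kappa)|\,\frac{\gamma-\kappa}{\kappa}\,\frac{V(n)}{a_n},$$
which is regularly varying with index $-\kappa$. ∎

## 7. Proof of Theorem 4

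Here $\mathsf k=0$, and (A3) gives $E\xi_1\in[0,\infty)$. So the entrance result of [CKPR] applies. By Jensen's inequality, $\Psi(q)>0$ for every $q>0$. The case $x>0$ is [BK, Theorem 1], so we treat $x=0$.

Fix $0<s<\min(\beta,\gamma/2)$. Let $\tau$ be the first time that $W$ exceeds a level $k$, and put $\Lambda_l=(k2^{-l-1},k2^{-l}]$ for $l\ge0$.

Take $M$ from Lemma 6(d). As there is no finite closed set, from any state $W$ reaches $[M,\infty)$ within time 1 with probability at least $c$. Now apply Lemma 6(d) repeatedly. From every state of $\Lambda_l$, we get $\tau\le C(l+1)$ with probability at least $c2^{-ls}$. By the restart bound,
$$\sup_iE_i\int_0^\tau\mathbf 1_{W_t\in\Lambda_l}\,dt\le C(l+1)2^{ls}.$$

Since $B=\emptyset$, we have $\Pi_j((y,\infty))\le Ce^{-\beta y}$ for all $j$ and $y\ge1$. Using (1) and the compensation formula, uniformly in $i\le k$ and $D\ge e$,
$$E_i\int_0^\tau a_{W_t}\,dt\le Ca_k\sum_l(l+1)2^{l(s-\gamma/2)}\le Ca_k,\tag{18}$$
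$$P_i(W_\tau>Dk)\le C\sum_l(l+1)2^{ls}(2^lD)^{-\beta}\le CD^{-\beta}.\tag{19}$$

Fix a metric for weak convergence. By the case $x>0$, for each $\varepsilon>0$ the distance between the law of $\widehat Z_n$ under $P_j$ and that of $Y$ started from $j/n$ tends to 0, uniformly in $\varepsilon n\le j\le n$. This remains true with $\varepsilon=\varepsilon_n$, if $\varepsilon_n\to0$ slowly enough.

Given $i_n=o(n)$, choose such a sequence with $k=\varepsilon_nn$ an integer at least $i_n$. By (18), the time at which $\widehat Z_n$ first exceeds $\varepsilon_n$ tends to 0 in probability. By (19), its position at that time lies in $(\varepsilon_n,\sqrt{\varepsilon_n}]$ with probability tending to 1.

By the strong Markov property and [CKPR], the path after that time converges to $Y$ started from 0. The initial piece has vanishing duration and height, so it does not change the limit. ∎

## 8. Proof of Theorem 5

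We build a chain with a prescribed invariant measure and apply Theorem 2. Take $a_n=n^\gamma$ and $0<\delta<\min(1,\kappa)$.

Let $Y'$ be the absorbed Lamperti transform of $\xi$ with $\delta$ in place of $\gamma$. Let $\mathcal K(x,\cdot)$ be its law, started from $x$, at an independent standard exponential time $\mathbf e$. Put $m'(dx)=x^{\delta-\kappa-1}dx$.

**A subinvariant measure.** We claim that $m'\mathcal K\le m'$ on $(0,\infty)$. Let $r(y)=e^{\delta y}$, and let $f\ge0$ with $f(-\infty)=0$. Then
$$\begin{aligned}m'\mathcal K(f\circ\ln)&=\int dy\,e^{-\kappa y}r(y)\int_0^\infty E\Big[(rf)(y+\xi_t)\,e^{-\int_0^tr(y+\xi_u)du}\Big]dt\\&=\int dz\,e^{-\kappa z}(rf)(z)\int_0^\infty E\Big[e^{\kappa\xi_t}\,r(z-\xi_t)\,e^{-\int_0^tr(z-\xi_u)du};\ \xi_t>-\infty\Big]dt.\end{aligned}$$
The second line uses the substitution $z=y+\xi_t$ and time reversal of $\xi$ on $[0,t]$. Under the Esscher change of measure, the factor $e^{\kappa\xi_t}$ becomes $e^{t\Psi(\kappa)}\le1$. The remaining integrand has time integral at most 1 on every path. This proves the claim.

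**The chain.** Let $C_1=[0,1]$, and $C_j=(j-1,j]$ for $j\ge2$. Define $\Phi(1,1)=0$ and
$$\Phi(i,j)=\int_{C_i}m'(dx)\,\mathcal K(x,C_j)\quad(i\ge2),\qquad\Phi(1,j)=m'(C_j)-\sum_{i\ge2}\Phi(i,j)\quad(j\ge2).$$
All entries are non-negative, and their sum is finite because $\delta<\kappa$. Row and column sums agree at every index $j\ge2$, hence also at 1.

Add $2^{-j}$ to both $\Phi(j,j+1)$ and $\Phi(j+1,j)$. Then increase the diagonal so that the row sums $\pi(j)$ equal $j^{\gamma-\kappa-1}$ for large $j$. This is possible because $\delta<\gamma$.

The matrix $p_{ij}=\Phi(i,j)/\pi(i)$ is irreducible and has invariant measure $\pi$. So $V$ is regularly varying with index $\gamma-\kappa$.

**Checking (A1)–(A3).** Let $g$ be smooth, with $g(0)=0$ and $g'$ compactly supported. Put $f=g\circ\ln$. Both $f$ and $g$ are Lipschitz, so $|f(j/i)-f(y/x)|\le C/i$ for $x\in C_i$, $y\in C_j$ and $i\ge2$. Thus
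$$\Pi_i(g)=i^{\kappa+1}\int_{C_i}m'(dx)\,E_xf(Y'_{\mathbf e}/x)+O(i^{\delta-1}).$$

The function $\mathcal L'f(y)=y^{-\delta}\mathcal Ag(\ln y)$, set to 0 at 0, is bounded and continuous, because $|\mathcal Ag(\ln y)|\le C\min(1,y^\kappa)$. By scaling and Dynkin's formula,
$$x^\delta E_xf(Y'_{\mathbf e}/x)=E_1\,\mathcal L'f(Y'_{\mathbf ex^{-\delta}})\to\mathcal Ag(0)\qquad(x\to\infty).\tag{20}$$
So $\Pi_i(g)\to\mathcal Ag(0)$. Taking $g$ to vanish near 0 gives (A1). Taking $g(y)=y$ or $y^2$ on $[-1,1]$ then gives (A2).

Finally, take $g=\chi(\cdot-u)$ with $u\ge1$ and $\chi$ as in Section 6. Then $\|\mathcal L'f\|_\infty\le Ce^{-\delta u}$. The identity in (20) gives $\mathcal K(x,(xe^u,\infty))\le Cx^{-\delta}e^{-\delta u}$. So (A3) holds for every $\beta\in(0,\delta)$.

By Theorem 2, $X$ scales to $Y^\kappa$. ∎

## 9. Example: asymptotically zero drift

This example concerns Question 6.3 of [BK]. Let $X$ be irreducible and $\Delta=X_1-X_0$. Suppose
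$$nE_n\Delta\to c_0,\qquad E_n\Delta^2\to v>0,\qquad E_n[\Delta^2;|\Delta|>\varepsilon n]\to0\ \text{ for all }\varepsilon>0.$$
Put $d=1+2c_0/v$. Taylor's formula gives (A1)–(A3) with $a_n=n^2$, $\beta=2$ and $\Psi(q)=vq(q+d-2)/2$.

Suppose first that $E_i\Delta^2<\infty$ for all $i$. Then $X$ scales to $\sqrt v$ times a Bessel process of dimension $d$, for every real $d$.

- For $d\ge2$, this is Theorem 4.
- For $0<d<2$, Theorem 3 applies with $\kappa=2-d$ and gives instantaneous reflection.
- For $d\le0$, the limit is absorbed. If $X$ is positive recurrent, use Theorem 1(ii). Otherwise $X$ is null recurrent, and $\limsup_n(E_nX_1^2-n^2)\le0$ gives $E_1X_k^2=o(k)$. So condition (c) of Section 5 holds with $\mu=\delta_0$.

Suppose instead that the finitely many states with $E_i\Delta^2=\infty$ have regularly varying tails, the heaviest of index $-\alpha$ with $0<\alpha<\min(2,2-d)$. Then Theorem 3 gives the extension $Y^\alpha$, which leaves 0 by jumps.

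## References

- [BBE] M. Babillot, P. Bougerol, L. Elie, The random difference equation $X_n=A_nX_{n-1}+B_n$ in the critical case, *Ann. Probab.* 25 (1997).
- [BCR] J. Bertoin, N. Curien, A. Riera, Self-similar Markov trees and scaling limits, arXiv:2407.07888.
- [BK] J. Bertoin, I. Kortchemski, Self-similar scaling limits of Markov chains on the positive integers, *Ann. Appl. Probab.* 26 (2016), 2556–2595. Numbering as in arXiv:1412.1068.
- [BGT] N. Bingham, C. Goldie, J. Teugels, *Regular Variation*, Cambridge University Press, 1987.
- [CC] F. Caravenna, L. Chaumont, Invariance principles for random walks conditioned to stay positive, *Ann. Inst. H. Poincaré Probab. Statist.* 44 (2008).
- [CKPR] L. Chaumont, A. Kyprianou, J. C. Pardo, V. Rivero, Fluctuation theory and exit systems for positive self-similar Markov processes, *Ann. Probab.* 40 (2012), 245–279.
- [DKW] D. Denisov, D. Korshunov, V. Wachtel, At the edge of criticality: Markov chains with asymptotically zero drift, arXiv:1612.01592.
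- [D] J. Deny, Sur l'équation de convolution $\mu=\mu*\sigma$, *Séminaire Brelot–Choquet–Deny* 4 (1959–60).
- [EK] S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
- [F] P. Fitzsimmons, On the existence of recurrent extensions of self-similar Markov processes, *Electron. Commun. Probab.* 11 (2006).
- [HM] B. Haas, G. Miermont, Self-similar scaling limits of non-increasing Markov chains, *Bernoulli* 17 (2011), 1217–1247.
- [IPP] A. Iksanov, A. Pilipenko, B. Povar, Functional limit theorems for random walks perturbed by positive alpha-stable jumps, arXiv:2107.00760.
- [LS] A. Lambert, F. Simatos, The weak convergence of regenerative processes using some excursion path decompositions, arXiv:1202.2878.
- [La] J. Lamperti, A new class of probability limit theorems, *J. Math. Mech.* 11 (1962).
- [P] A. Pilipenko, Functional limit theorems for perturbed random walks, arXiv:2609.17262.
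- [R] V. Rivero, Recurrent extensions of self-similar Markov processes and Cramér's condition II, *Bernoulli* 13 (2007); arXiv:0711.4442.
- [Y1] K. Yano, Convergence of excursion point processes and its applications to functional limit theorems of Markov processes on a half-line, arXiv:0705.3588.
- [Y2] K. Yano, Functional limit theorems for processes pieced together from excursions, arXiv:1309.2652.
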